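# A quadratic Titchmarsh problem and sums of three squares of primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the asymptotic formula for the number of solutions of $x_1^2+x_2^2+x_3^2=n$ with one, two or all three variables prime, for almost all $n$ in every interval $(N,N+N^{1/3+\epsilon}]$. We also evaluate $\sum_{p\le x}\tau(p^2+h)$ for almost all $h\le x^{2/3+\epsilon}$.

## 1. Introduction

Write $\tau(n)$ for the number of divisors of $n$, and $r(n)$ for its number of representations as a sum of two squares. The sums $\sum_{p\le x}\tau(p-1)$ and $\sum_{p\le n}r(n-p)$ of Titchmarsh and of Hardy and Littlewood were evaluated unconditionally by Linnik [Lin]. The first has recently been extended to all higher divisor functions [HLWW]. The quadratic analogues
$$\sum_{p\le x}\tau(p^2+h),\qquad \sum_{p\le\sqrt n}r(n-p^2)\tag{1.1}$$
involve moduli as large as the primes themselves, and their asymptotic behaviour is unknown. Xi [Xi] found the order of magnitude of the first when $h=1$.

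Li [Li] evaluated the first sum on average over $h=q^2+1$ with $q$ prime. Plaksin [Pl] evaluated the second on average over $n=N-q^2$. Both results concern integers of size $N$ and average over about $N^{1/2}$ values of the parameter, which is what the Barban–Davenport–Halberstam theorem requires.

We show that $N^{1/3+\epsilon}$ consecutive values suffice, and that in the second problem the other two variables may be prime as well. Extend $\Lambda$ to an even function on $\mathbb Z$. For $0\le k\le3$ put
$$R_k(n)=\sum_{\mathbf x\in\mathbb Z^3,\ |\mathbf x|^2=n}\Lambda(x_1)\cdots\Lambda(x_k),\qquad \mathfrak S_k(n)=\prod_p\sigma_{k,p}(n),$$
where the product is taken in increasing order of $p$ and
$$\sigma_{k,p}(n)=\Big(\frac p{p-1}\Big)^k\lim_{a\to\infty}p^{-2a}\,\#\{\mathbf x \bmod p^a:\ |\mathbf x|^2\equiv n,\ p\nmid x_1\cdots x_k\}.$$

**Theorem 1.1.** *Let $\epsilon>0$, $k\in\{1,2,3\}$ and $N^{1/3+\epsilon}\le H\le N$. As $N\to\infty$, all but $o(H)$ integers $n\in(N,N+H]$ satisfy*
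$$R_k(n)=2\pi\big(\mathfrak S_k(n)+o(1)\big)\sqrt n .$$
*Moreover, all but $o(H)$ of the $n\in(N,N+H]$ with $n\equiv3\pmod{24}$ and $5\nmid n$ are sums of three squares of primes.*

The case $k=1$ is the second sum in (1.1), weighted by $\log p$. For the first sum, let $\rho_h(d)$ count the reduced classes $a \bmod d$ with $a^2+h\equiv0$, and put
$$C_h=\prod_p\Big(1-\frac1p\Big)\sum_{a\ge0}\frac{\rho_h(p^a)}{\varphi(p^a)}.$$

**Theorem 1.2.** *For $x^{2/3+\epsilon}\le H\le x$ we have*
$$\sum_{1\le h\le H}\Big|\sum_{p\le x}\tau(p^2+h)-2C_hx\Big|\ll_\epsilon\frac{Hx}{(\log x)^{1/3}}.$$

The case $k=3$ of Theorem 1.1 has its own history. Hua proved that almost all $n$ satisfying the congruence conditions are sums of three squares of primes. In intervals of length $N^\theta$ this was shown for $\theta>3/4$ by Liu and Zhan, for $\theta>1/2$ by Mikawa, and for $\theta>7/16$ by Mikawa and Peneva (see [KL]). The best exponent known to us is the $7/20$ of Kumchev and Liu [KL], whose sieve method does not give an asymptotic formula.

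For $n^2+h$ with $n$ an unrestricted integer, the analogous square-root barrier was recently crossed by Grimmelt, Merikoski, Pandey and Pascadi [GMPP].

We do not settle (1.1) for an individual $h$ or $n$. Also, unlike the earlier short interval results, Theorem 1.1 gives no rate of decay for the exceptional set.

We write $e(x)=\exp(2\pi ix)$, and $d\sim M$ means $M<d\le2M$. The letters $p,\ell$ denote primes, $\mathbb E$ denotes an average, and $\|\cdot\|_{U^s}$ is the normalised Gowers norm. We put $\Lambda_q(x)=\frac q{\varphi(q)}1_{(x,q)=1}$. When $q$ is the product of the primes below $\exp((\log X)^{1/10})$, we write $\Lambda^\sharp$ for $\Lambda_q$.

## 2. Outline of the proof

Sections 3–6 prove Theorem 1.1. Let $X=\sqrt N$. After subdividing the interval we may assume that
$$\epsilon<1/100,\qquad H\asymp X^{2/3+2\epsilon}.$$
Put $\kappa=\epsilon/100$, $I=(N,N+H]$ and $\mathcal H=\{\mathbf y\in\mathbb Z^3:|\mathbf y|^2\in I\}$.

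Let $\Lambda'(x)=\log|x|$ if $|x|$ is a prime exceeding $X^{1/2}$, and $\Lambda'(x)=0$ otherwise. Let $w$ be a large constant and $W=\prod_{p\le w}p$. Since $r(m)\ll m^{o(1)}$, we have
$$R_k(n)=M_1(n)+M_2(n)+O(X^{2/3}),\tag{2.1}$$
where
$$M_1(n)=\sum_{|\mathbf x|^2=n}\prod_{i\le k}\Lambda_W(x_i),\qquad M_2(n)=\sum_{|\mathbf x|^2=n}\phi(\mathbf x),$$
$$\phi(\mathbf x)=\prod_{i\le k}\Lambda'(x_i)-\prod_{i\le k}\Lambda_W(x_i).$$

The main term comes from $M_1$, which is evaluated in Section 4. In Section 5 we move the points of each sphere by rational rotations and apply Cauchy's inequality. This replaces the equation $|\mathbf x|^2=n$ by a count of prime values of six linear forms on the thin shell $\mathcal H$.

That count is Lemma 5.1, and it is proved in Section 6. A piece of the shell of diameter $\sqrt H$ is almost flat. It is almost invariant under about $H^{3/2}/X$ integer translations in the kernel of each form. These translations reduce the problem to the Gowers uniformity of the primes in almost all intervals of length about $\sqrt H$. Both steps need $H>X^{2/3}$.

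Section 7 proves Theorem 1.2.

## 3. Preliminaries

**Lemma 3.1.** *If $q\le(\log X)^{O(1)}$, every class of $\mathbb Z^3$ modulo $q$ contains $2\pi XHq^{-3}(1+O(X^{-1/7}))$ points of $\mathcal H$.*

*Proof.* By Landau's classical estimate, a ball of radius $R\ge1$ with any centre contains $\frac43\pi R^3+O(R^{3/2})$ lattice points. ∎

**Lemma 3.2.** *Fix a positive definite integral ternary form $F$, with local densities $\delta_p(F,n)$. If $n=tm^2\to\infty$ with $t$ squarefree and $m\le w$, then the number of representations of $n$ by $F$ is*
$$2\pi(n/\det F)^{1/2}\prod_p\delta_p(F,n)+o(\sqrt n).$$

*Proof.* This is Siegel's formula together with Duke's bound for cusp forms of weight $3/2$; see [DSP]. ∎

For $\ell\equiv1\pmod4$, let $\mathcal A_\ell$ be the set of quaternions with integer coordinates, norm $\ell$, and odd positive real part. It has $\ell+1$ elements by Jacobi's theorem, and it is closed under conjugation. Identify $\mathbb R^3$ with the pure quaternions. Put
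$$g_\alpha\mathbf y=\alpha\mathbf y\bar\alpha/\ell,\qquad \Gamma_\alpha=\{\mathbf y\in\mathbb Z^3:g_\alpha\mathbf y\in\mathbb Z^3\}.$$
Then $g_\alpha$ is a rotation with inverse $g_{\bar\alpha}$. These rotations go back to Venkov and Linnik; see [EMV].

**Lemma 3.3.** *The lattice $\Gamma_\alpha$ has index $\ell$, and no coordinate of $g_\alpha\mathbf y$ is divisible by $\ell$ throughout $\Gamma_\alpha$. A vector $\mathbf y\not\equiv0\pmod\ell$ lies in $\Gamma_\alpha$ for exactly $1+\big(\frac{-|\mathbf y|^2}{\ell}\big)$ elements $\alpha\in\mathcal A_\ell$.*

*Proof.* Modulo $\ell$ the quaternions form $M_2(\mathbb F_\ell)$. There $\alpha$ has rank one, and $\bar\alpha$ has image $\ker\alpha$. So $\mathbf y\in\Gamma_\alpha$ exactly when $\mathbf y$ preserves the line $\ker\alpha$, which is one linear condition.

If $\ker\alpha=\ker\alpha'$, then $\alpha'\bar\alpha/\ell$ is a unit, whence $\alpha=\alpha'$. Every line therefore occurs once. Counting eigenlines and using $\mathbf y^2=-|\mathbf y|^2$ gives the last claim.

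Finally, $g_\alpha\Gamma_\alpha=\Gamma_{\bar\alpha}$ reduces to a plane on which the norm is degenerate. This is not a coordinate plane. ∎

Call $q$ *admissible* if $q\le(\log X)^{O(1)}$ and every $p\le\log\log X$ divides $q$. Call a random integer vector *equidistributed* if, modulo each $d\le X^\kappa$, its law is within $O(X^{-\kappa})$ of uniform in total variation.

**Lemma 3.4.** *Fix $m_0$ and let $q$ be admissible. There is a function $\nu\ge0$ on $\mathbb Z$, depending on $q$ only through its prime factors, with the following properties.*

1. *For $|x|\le3X$ we have $\frac{\varphi(q)}q\Lambda'(x)\ll_{m_0,\kappa}\nu(x)$.*
2. *Let $m\le m_0$ and $(b_i,q)=1$. Let $\psi_1,\dots,\psi_m$ be integral linear forms that are nonzero and pairwise non-proportional modulo every $p\nmid q$. If $\mathbf t$ is equidistributed, then, uniformly,*
$$\mathbb E\prod_{i\le m}\nu(b_i+q\psi_i(\mathbf t))=1+o(1).$$

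*Proof.* Let $z=X^{\kappa/(4m_0)}$. Let $\chi$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. Take
$$\nu(x)=\frac{\varphi(q)}q\,\frac{\log z}{\int_0^1\chi'^2}\Big(\sum_{d\mid x}\mu(d)\chi\Big(\frac{\log d}{\log z}\Big)\Big)^2.$$
The first property is clear.

For the second, expand the squares and replace each divisibility probability by its density. This costs $O(z^{2m}X^{-\kappa}\log^mX)$. What remains is the Euler product computed in [GT, Appendix D] and [CFZ, §9]. The computation uses only that no $p\mid q$ divides any of the values, while $p\nmid q$ divides one given value with density $1/p$ and two with density $1/p^2$. The factors $1+O(p^{-2})$ with $p\nmid q$ have product $1+o(1)$. ∎

**Lemma 3.5.** *Fix $s$. Let $q$ be admissible, $X^{1/3+2\kappa}\le Y\le X^{2/5}$ and $\mathcal I=[-6Y,6Y]\cap\mathbb Z$. For $x\in[-2X,2X]$ outside a set of measure $o(X)$, and for every $b\in(x,x+q]$ coprime to $q$, the function*
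$$F(m)=\frac{\varphi(q)}q\Lambda'(b+qm)-1$$
*satisfies $\|F\|_{U^s(\mathcal I)}=o(1)$.*

*Proof.* We use two known theorems.

The first is due to Matomäki, Radziwiłł, Shao, Tao and Teräväinen [MRSTT, Theorem 1.1]. Fix a filtered nilmanifold, a Lipschitz function $\Phi$ on it, and $A>0$. Let $X^{1/3+\kappa}\le H_1\le X^{1/2}$. For $x\in[X,2X]$ outside a set of measure $o(X)$,
$$\sum_{n\in\mathcal B}(\Lambda-\Lambda^\sharp)(n)\,\Phi(g(n)\Gamma)\ll H_1(\log X)^{-A}\tag{3.1}$$
for all polynomial sequences $g$ and all progressions $\mathcal B\subset(x,x+H_1]$.

The second is the inverse theorem of [GTZ], in the transferred form of [DK, Theorem 5.1]. Suppose that $|f|\le\nu$ on an interval, $\|\nu-1\|_{U^{2s}}=o(1)$ and $\|f\|_{U^s}\ge\delta$. Then $f$ has correlation $\gg_{\delta,s}1$ with a nilsequence of bounded complexity. By compactness, the nilmanifold and $\Phi$ may be taken from a finite list.

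It suffices to treat $x\asymp X$. Put $\nu^\sharp(m)=\frac{\varphi(q)}q\Lambda^\sharp(b+qm)$. The fundamental lemma of the sieve gives $\|\nu^\sharp-1\|_{U^{2s}(\mathcal I)}=o(1)$, since the local factors at $p\nmid q$ are $1+O(p^{-2})$. Lemma 3.4 gives the same bound for $\nu(b+q\,\cdot)$.

The function $F+1-\nu^\sharp$ is bounded by a constant times the mean of these two majorants. If its $U^s$ norm were $\gg1$, it would correlate with a nilsequence. This contradicts (3.1) with $H_1=20qY$, because $g((n-b)/q)$ extends to a polynomial sequence in $n$ and proper prime powers are negligible. ∎

## 4. Evaluation of $M_1$

Let $p\nmid2n$. The congruence $|\mathbf x|^2\equiv n\pmod p$ has $p^2+p(\frac{-n}p)$ solutions. A given coordinate vanishes in $p+O(1)$ of them, and two coordinates vanish in $O(1)$. Hence, for $0\le k\le3$,
$$\sigma_{k,p}(n)=\begin{cases}1+(\frac{-n}p)p^{-1}+O(p^{-2}),&p\nmid2n,\\ 1+O(p^{-1}),&p\mid2n.\end{cases}\tag{4.1}$$
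For $k\ge1$, the factor $\sigma_{k,p}(n)$ depends only on $n\bmod 8p$.

**Lemma 4.1.** *Let $k\ge1$ and $\delta>0$. There is $T$ such that, for large $N$, all but $\delta H$ integers $n\in I$ have $\mathfrak S_k(n)\le T$, and also $\mathfrak S_k(n)\ge1/T$ unless a local factor vanishes.*

*Proof.* By [GS, Proposition 2.2], all but $(8N)^{1/10}$ primitive characters of conductor at most $8N$ satisfy
$$L(1,\chi)\asymp\prod_{p\le y}\Big(1-\frac{\chi(p)}p\Big)^{-1},\qquad y=(\log8N)^{20}.$$
Each square class meets $I$ in $O(1)$ integers, since $H<\sqrt N$. So, apart from $o(H)$ integers $n$, either a local factor vanishes or
$$\log\mathfrak S_k(n)=\sum_{2<p\le y}\frac1p\Big(\frac{-n}p\Big)+O\Big(1+\sum_{p\mid n}\frac1p\Big).$$
On $I$, the first sum has bounded mean square and the second has bounded mean. ∎

The number of $n=tm^2\in I$ with $m>w$ is $O(H/w+N^{1/3})$. To see this, fix $m$ when $m\le N^{1/3}$ and fix $t$ otherwise.

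For the remaining $n$, detect $(x_i,W)=1$ by Möbius inversion and apply Lemma 3.2 to the forms $\sum d_i^2y_i^2$ with $d_i\mid W$. Together with (4.1), this gives
$$\begin{aligned}M_1(n)&=2\pi\sqrt n\prod_{p\le w}\sigma_{k,p}(n)\prod_{p>w}\sigma_{0,p}(n)+o(X)\\&=2\pi\sqrt n\,\mathfrak S_k(n)\exp\Big(O\Big(\frac1w+\sum_{p\mid n,\ p>w}\frac1p\Big)\Big)+o(X).\end{aligned}$$
The last sum has mean $O(1/w)$ on $I$. Take $w$ large in terms of $\delta$, and $N$ large in terms of $w$. By Lemma 4.1,
$$|M_1(n)-2\pi\sqrt n\,\mathfrak S_k(n)|\le\delta X\quad\text{for all but }\delta H\text{ integers }n\in I.\tag{4.2}$$

## 5. Estimation of $M_2$

The following lemma is proved in Section 6.

**Lemma 5.1.** *Let $E\le(\log X)^{O(1)}$ be a positive integer. Let $\mathbf v_1,\dots,\mathbf v_6\in\mathbb Z^3$ be pairwise non-proportional vectors of length $E$. Put*
$$L_j(\mathbf y)=\frac{\mathbf v_j\cdot\mathbf y}E,\qquad G=\prod_{i<j}|\mathbf v_i\times\mathbf v_j|^2,\qquad Q=EG\prod_{p\le\log\log X}p.$$
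*Let $S\subset\{1,\dots,6\}$ and $\mathbf c\in\mathbb Z^3$, and suppose that $L_j(\mathbf c)$ is an integer coprime to $Q$ for each $j\in S$. Then, uniformly,*
$$\sum_{\substack{\mathbf y\in\mathcal H\\ \mathbf y\equiv\mathbf c\ (EQ)}}\prod_{j\in S}\Lambda'(L_j(\mathbf y))=(1+o(1))\Big(\frac Q{\varphi(Q)}\Big)^{|S|}\frac{2\pi XH}{(EQ)^3}.$$

Put $\mathcal L=(\log X)^{10}$. Let $\mathcal P$ be the set of primes $\ell\sim\mathcal L$ with $\ell\equiv1\pmod4$, and let $\mathcal A=\bigcup_{\ell\in\mathcal P}\mathcal A_\ell$. Let $I'$ consist of the $n\in I$ with no factor in $\mathcal P$ and with
$$\varpi(n):=\sum_{\ell\in\mathcal P}\Big(1+\Big(\frac{-n}\ell\Big)\Big)\ge\frac{|\mathcal P|}2.$$
We have $\sum_{\ell\in\mathcal P}1/\ell=o(1)$, and $\varpi-|\mathcal P|$ has mean square $O(|\mathcal P|)$ on $I$. So $I'$ omits only $o(H)$ integers of $I$.

Set $\phi=0$ off $\mathbb Z^3$. For $n\in I'$, Lemma 3.3 gives
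$$\varpi(n)M_2(n)=\sum_{\mathbf y\in\mathbb Z^3,\ |\mathbf y|^2=n}\ \sum_{\alpha\in\mathcal A}\phi(g_\alpha\mathbf y).$$
By Cauchy's inequality,
$$\Big(\sum_{n\in I'}|M_2(n)|\Big)^2\ll\frac{XH}{|\mathcal P|^2}\sum_{\alpha,\alpha'}C(\alpha,\alpha'),\qquad C(\alpha,\alpha')=\sum_{\mathbf y\in\mathcal H}\phi(g_\alpha\mathbf y)\phi(g_{\alpha'}\mathbf y).\tag{5.1}$$
Let $\ell,\ell'$ be the norms of $\alpha,\alpha'$.

**Degenerate pairs.** By Lemmas 3.1 and 3.3, the pairs with $\ell=\ell'$ contribute to the double sum
$$\ll(\log X)^6\sum_\ell\big(XH+\ell^2\,XH\ell^{-3}\big)\ll XH|\mathcal P|(\log X)^6.$$

Suppose that $\ell\ne\ell'$ and that a row of $g_\alpha$ is proportional to a row of $g_{\alpha'}$. These rows are unit vectors with coprime denominators, so they are coordinate vectors up to sign. This confines $\alpha$ to one of $O(1)$ fixed planes in $\mathbb R^4$, leaving $O(\mathcal L)$ choices. Since $\Gamma_\alpha\cap\Gamma_{\alpha'}$ has index $\ell\ell'$, these pairs obey the same bound. That bound is $o(XH|\mathcal P|^2)$.

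**The other pairs.** Apply Lemma 5.1 to the six rows, with $E=\ell\ell'$, and sum over the classes $\mathbf c$ in $\Gamma_\alpha\cap\Gamma_{\alpha'}$. The product $\phi\cdot\phi$ expands into four terms, with signs $+,-,-,+$. Each has the form
$$(1+o(1))\frac{2\pi XH}{\ell\ell'}\prod_{p\mid Q}\beta_p,$$
where $\beta_p$ is the mean of a product of factors $\Lambda_p(L_j(\mathbf c))$. For $p\le w$, the factor $\beta_p$ is the same in all four terms.

Call $p$ *bad* if two of the $\mathbf v_j$ are dependent modulo $p$. This includes $\ell$ and $\ell'$. No $L_j$ vanishes identically modulo any $p$; for $p\mid E$ this is Lemma 3.3. Hence $\beta_p=1+O(1/p)$ always, and $\beta_p=1+O(p^{-2})$ unless $p$ is bad.

Bad primes divide $G\le\mathcal L^{O(1)}$. So those exceeding $y=\frac1{100}\log\mathcal L$ have reciprocal sum $o(1)$. Using $1/p\le(wp)^{-1/2}$ for $p>w$, we obtain
$$C(\alpha,\alpha')\ll\frac{XH}{\mathcal L^2}\big(w^{-1/2}+o(1)\big)\prod_{p\le y,\ p\text{ bad}}\big(1+O(p^{-1/2})\big).\tag{5.2}$$

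The product in (5.2) has bounded mean. Indeed, fix $\alpha'$. The entries of any row of $\ell g_\alpha$ are quadratic forms in $\alpha$ that are linearly independent modulo every odd prime. So a prime $p\le y$ is bad for only $O(p^3)$ classes $\alpha\bmod p$.

A squarefree $d$ composed of such primes is at most $\mathcal L^{1/50}$. By the upper bound sieve, each class modulo $d$ contains $O(\mathcal L^2/(d^3\varphi(d)\log\mathcal L))$ elements of $\mathcal A$. Also $|\mathcal A|\asymp\mathcal L|\mathcal P|\asymp\mathcal L^2/\log\mathcal L$. Thus all prime factors of $d$ are bad for a proportion $\ll\prod_{p\mid d}O(1/p)$ of the $\alpha$. The mean is therefore $\ll\prod_p(1+O(p^{-3/2}))\ll1$.

It follows from (5.1) that
$$\sum_{n\in I'}|M_2(n)|\ll XH\big(w^{-1/4}+o(1)\big).$$
Combine this with (2.1) and (4.2), and let $w\to\infty$ slowly. This proves the asymptotic formula in Theorem 1.1. If $n\equiv3\pmod{24}$ and $5\nmid n$, no factor $\sigma_{3,p}(n)$ vanishes. The second assertion now follows from Lemma 4.1. ∎

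## 6. Proof of Lemma 5.1

### 6.1. Box norms

All functions in this subsection are real. Let $k_1,\dots,k_r$ be independent random variables, each with two independent copies $k_l^0,k_l^1$. Write $\mathbf k^\omega=(k_l^{\omega_l})_l$. If $|B_l|\le1$ and $B_l$ does not depend on $k_l$, then $r$ applications of Cauchy's inequality give
$$\Big|\mathbb E\,F(\mathbf k)\prod_lB_l(\mathbf k)\Big|^{2^r}\le\mathbb E\prod_{\omega\in\{0,1\}^r}F(\mathbf k^\omega).\tag{6.1}$$

The next lemma is the densification argument of Conlon, Fox and Zhao [CFZ].

**Lemma 6.1.** *For $1\le j\le6$, let $|f_j|\le\nu_j$ be functions of $k_1,\dots,k_6$ that do not depend on $k_j$. Suppose that every subproduct of the $6\cdot2^5$ factors $\nu_j(\mathbf k^\omega)$ has mean $1+o(1)$. Then*
$$\Big|\mathbb E\prod_jf_j\Big|^{32}\le\sup\Big|\mathbb Ef_1\prod_{j\ge2}B_j\Big|+o(1),$$
*where the supremum is over $|B_j|\le1$ not depending on $k_j$.*

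*Proof.* Put $A=\mathbb E_{k_6}\prod_{j\le5}f_j$. Then $|\mathbb Ef_6A|^2\le(1+o(1))\mathbb E\nu_6A^2$.

Expand $A^2$ in $\mathbb E(\nu_6-1)A^2$. Apply Cauchy's inequality five times, at step $j$ duplicating $k_j$ and bounding the copies of $f_j$ by $\nu_j$. We arrive at
$$\mathbb E\prod_\omega(\nu_6(\mathbf k^\omega)-1)\prod_{j\le5}\prod_\omega\nu_j(\mathbf k^\omega),$$
with each distinct factor taken once. This is $o(1)$ by hypothesis. So $\mathbb E\nu_6A^2=\mathbb EA^2+o(1)$.

Next, $|A|\le A^*:=\mathbb E_{k_6}\prod_{j\le5}\nu_j$, and $\mathbb E(A^*-1)^2=o(1)$. If $B_6$ is the truncation of $A$ to $[-1,1]$, it follows that $\mathbb EA^2=\mathbb EAB_6+o(1)$.

At the cost of one squaring we have replaced $(f_6,\nu_6)$ by $(B_6,1)$, and the hypothesis still holds. Repeat for $j=5,4,3,2$. ∎

For a probability measure $\mu$ on $\mathbb Z/P\mathbb Z$, let $\mu^\circ$ be the law of the difference of two independent samples. Put $\Delta_hg(m)=g(m)g(m+h)$ and
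$$[g]_{\mu_1,\dots,\mu_r}=\mathbb E_m\,\mathbb E_{\mathbf h}\,\Delta_{h_1}\cdots\Delta_{h_r}g(m)\ge0,$$
where the $h_l$ are independent with laws $\mu_l^\circ$.

The following is a concatenation theorem in the sense of Tao and Ziegler [TZ]. The inequality (6.2) and its iteration follow Kuca [Ku] and Kravitz, Kuca and Leng [KKL]. Green and Sawhney [GSa] used concatenation to count primes of the form $p^2+nq^2$.

**Lemma 6.2.** *Let $P\le X$. Let $\mu_1,\dots,\mu_5$ depend on a random parameter $\theta$, with*
$$\mathbb E_\theta|\hat\mu_l(j)|\ll(1+|j|)^{-2}+X^{-\kappa}\qquad(|j|\le P/2).$$
*There is $s=s(\kappa)$ such that, for every $\delta>0$, some $\delta'>0$ has the following property. If $|g|\le1$ and $\|g\|_{U^s}\le\delta'$, then $\mathbb E_\theta[g]_{\mu_1,\dots,\mu_5}\le\delta$.*

*Proof.* Consider any random measures $\mu$ and $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_r)$. Let a dash denote evaluation at an independent copy $\theta'$ of $\theta$. We first show that
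$$\big(\mathbb E_\theta[g]_{\mu,\boldsymbol\lambda}\big)^{2^{2r+1}}\le\mathbb E_{\theta,\theta'}[g]_{\mu*\mu',\,\boldsymbol\lambda^\circ,\,\boldsymbol\lambda'^\circ}.\tag{6.2}$$
Call the differences $h,h_1,\dots,h_r$. Remove the factor $g(m)$ by Cauchy's inequality in $m$, which duplicates $\theta$ and all the differences. Replace $m$ by $m-\Sigma$, where $\Sigma=\sum_l(h_l+h_l')$. Every factor except $g(m+h-\Sigma)g(m+h'-\Sigma)$ now omits some $h_l$ or $h'_l$. Apply (6.1) in these $2r$ variables. Since $h-h'$ has law $(\mu*\mu')^\circ$, we get (6.2).

Now take a system with $r$ marked measures and any number of unmarked ones. We claim that a fixed power of $\mathbb E[g]$ is at most $\mathbb E[g]$ for a new system, which has bounded size, does not depend on $g$, and involves independent copies $\theta_i$ of $\theta$. Moreover, the Fourier transform of each new measure is pointwise bounded by one of the following:

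- $|\hat\mu^{\theta_i}||\hat\mu^{\theta_j}|$, with $\mu$ marked and $i\ne j$;
- $|\hat\lambda^{\theta_i}|$, with $\lambda$ unmarked.

We induct on $r$, the case $r=0$ being trivial. Apply (6.2) with $\mu$ the first marked measure. Fix $\theta'$, and absorb into $g$ the differences whose laws depend only on $\theta'$. Apply the inductive hypothesis in $\theta$, treating $\mu*\mu'$ as unmarked, and use Hölder's inequality. Then restore the absorbed differences and fix all the copies of $\theta$. Apply the inductive hypothesis in $\theta'$ to the $r-1$ remaining marked measures, treating all others as unmarked. This proves the claim.

Apply the claim $O_\kappa(1)$ times, marking every measure each time. By independence, each round squares the bound for $\mathbb E|\hat\mu(j)|$. We end with $r=O_\kappa(1)$ measures $\lambda$ satisfying $\mathbb E|\hat\lambda(j)|\ll(1+|j|)^{-2}+1/P$, and hence $\mathbb E\|\lambda\|_\infty\ll1/P$.

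With probability $1-O(1/T)$, all of them satisfy $\|\lambda\|_\infty\le T/P$. In that event
$$[g]\le T^r\,\mathbb E_{\mathbf h\in(\mathbb Z/P\mathbb Z)^r}\big|\mathbb E_m\Delta_{h_1}\cdots\Delta_{h_r}g(m)\big|\le T^r\|g\|_{U^{r+1}}^{2^r}.$$
Take $s=r+1$ and $T$ large. ∎

We transfer this to the primes by the Hahn–Banach method of [Go, TZ].

**Lemma 6.3.** *Let $Y$ be an integer in the range of Lemma 3.5. For each $\theta$, let $t_2,\dots,t_6$ be independent, equidistributed random integers in $[-Y,Y]$. Suppose that their laws satisfy*
$$\mathbb E_\theta|\hat\mu_l(\beta)|\ll(1+Y\|\beta\|)^{-2}+X^{-\kappa}\qquad(\beta\in\mathbb R/\mathbb Z).\tag{6.3}$$
*Let $F$ satisfy the conclusion of Lemma 3.5, with $s$ from Lemma 6.2. Put*
$$c(m,\theta)=\sup\Big|\mathbb E\,F(m+t_2+\dots+t_6)\prod_lB_l(\mathbf t)\Big|,$$
*where the supremum is over $|B_l|\le1$ not depending on $t_l$. Then $\mathbb E_\theta\mathbb E_{1\le m\le Y}\,c(m,\theta)=o(1)$.*

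*Proof.* Choose $B_l(\theta,m;\mathbf t)$ attaining the supremum with a nonnegative sign, and set $B_l=0$ for $m\notin[1,Y]$. Put
$$D(n)=\mathbb E_\theta\mathbb E_{\mathbf t}\prod_lB_l\Big(\theta,\,n-\sum_i t_i;\,\mathbf t\Big).$$
Then $|D|\le1$ and $D$ is supported on $\mathcal I$. Embed $\mathcal I$ in $\mathbb Z/P\mathbb Z$ with $P=30Y$, and use the normalised inner product. We must show that $\langle F1_{\mathcal I},D\rangle=o(1)$.

Let $\mathcal K$ be the convex hull of the functions
$$K(n)=\mathbb E_{u_1+\dots+u_s=n}\prod_iB'_i(\mathbf u)$$
on $\mathbb Z/P\mathbb Z$, where $|B_i'|\le1$ and $B_i'$ does not depend on $u_i$. Three facts are needed.

- The set $\mathcal K$ is closed under products: write the second tuple as $\mathbf u+\mathbf z$ with $\sum z_i=0$.
- We have $|\langle g,K\rangle|\le\|g\|_{U^s}$ for all $g$, by (6.1).
- If $|g|\le1$, then $\|g\|_{U^s}^{2^s}\le\sup_{K\in\mathcal K}\langle g,K\rangle$: fix $\mathbf u^1$ in $\mathbb E\prod_\omega g(\sum_iu_i^{\omega_i})$.

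By (6.1), $|\langle g,D\rangle|^{32}\ll\mathbb E_\theta[g]_{\mu_2,\dots,\mu_6}$. Given $0<\delta<1$, Lemma 6.2 therefore provides $M=M(\delta)$ such that
$$\langle g,D\rangle\le\delta+M\sup_{K\in\mathcal K}\langle g,K\rangle\qquad(|g|\le1).$$
By the minimax theorem, some $D_0\in M\mathcal K$ satisfies $\|D-D_0\|_1\le\delta$. Compose $D_0$ with a polynomial that approximates truncation to $[-1,1]$ within $\delta$ on $[-M,M]$. The resulting $D_1$ satisfies $\|D-D_1\|_2^2\le6\delta$, and both $D_1$ and $D_1^2$ lie in $O_\delta(1)\mathcal K$. In particular $\langle F1_{\mathcal I},D_1\rangle=o(1)$.

Write $\nu_0(n)=\nu(b+qn)$, with $m_0=2^{s+10}$ in Lemma 3.4. We claim that
$$\big\langle(\nu_0-1)1_{\mathcal I},\,(D-D_1)^2\big\rangle=o(1).\tag{6.4}$$
The term $D_1^2$ is acceptable because $\|\nu_0-1\|_{U^s(\mathcal I)}=o(1)$.

For $DD_1$ it suffices to treat $DK$. With $\mathbf u$ uniform on $[1,P]^s$, the sum $\sum_n(\nu_0-1)DK$ equals
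$$\mathbb E_\theta\sum_m\mathbb E_{\mathbf t,\mathbf u}(\nu_0-1)\Big(m+\sum t_l+\sum u_i\Big)\prod_lB_l\Big(\theta,m+\sum u_i;\mathbf t\Big)\prod_iB_i'\Big(u_1+m+\sum t_l,u_2,\dots,u_s\Big).$$
Only $O(Y)$ values of $m$ occur. For each, (6.1) and Lemma 3.4 show that the inner mean is $o(1)$. The term $D^2$ is treated in the same way, with a second copy of $(\theta,\mathbf t)$ in place of $\mathbf u$. This proves (6.4).

Since $|F|\ll\nu_0+1$, Cauchy's inequality and (6.4) give $\langle F1_{\mathcal I},D-D_1\rangle\ll\delta^{1/2}+o(1)$. As $\delta$ is arbitrary, the lemma follows. ∎

### 6.2. Translations along the shell

Put
$$Z=X^{1/3+\epsilon/2},\qquad Y=\lfloor X^{1/3+\epsilon/4}\rfloor,\qquad\eta=X^{-1/3+\epsilon},\qquad q=QG.$$
Let $\mathbf b_l=\mathbf v_1\times\mathbf v_l$ for $l\ge2$, let $\mathbf b_1=\mathbf b_2$, and let $\mathbf a_l=G|\mathbf b_l|^{-2}\,\mathbf v_l\times\mathbf b_l$. For each $l$, the vectors $\mathbf a_l,\mathbf b_l$ are orthogonal, integral, of size $(\log X)^{O(1)}$, and lie in $\ker L_l$. They satisfy
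$$\mathbf a_l\times\mathbf b_l=-G\mathbf v_l,\qquad\mathbf v_1\cdot\mathbf b_l=0,\qquad\mathbf v_1\cdot\mathbf a_l=G\quad(l\ge2).\tag{6.5}$$
In particular, if $p\nmid Q$ and $j\ne l$, then $\mathbf v_j$ is not orthogonal modulo $p$ to both $\mathbf a_l$ and $\mathbf b_l$.

Use as coordinates $x=L_1(\mathbf y)$, the angle about the axis $\mathbf v_1$, and $|\mathbf y|^2$. Let the *cell* $\mathcal C(x_0,\theta)$ be the region where these lie in $(x_0,x_0+Z]$, $(\theta,\theta+Z/X]$ and $I$ respectively. Suppose that
$$X^{1-\kappa}\le|x_0|\le X-X^{1-\kappa}.\tag{6.6}$$
Then every slice of the cell with $x$ fixed has area $HZ/(2X)$. Let $\mathbf p$ be the point with coordinates $(x_0,\theta,N)$. Its distance from the axis is at least $X^{1-\kappa/2}$, and the cell lies within $O(ZX^\kappa)$ of it.

**Slopes.** Put $\xi_l=\mathbf a_l\cdot\mathbf p/\mathbf b_l\cdot\mathbf p$. If $\theta$ is measured from $\mathbf b_l$, then
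$$\xi_l=\frac{A+B\sin\theta}{\cos\theta},\qquad\frac{d\xi_l}{d\theta}=\frac{B+A\sin\theta}{\cos^2\theta},$$
where $A,B$ do not depend on $\theta$. By (6.6), $T=\max(|A|,|B|)$ lies between $X^{-\kappa-o(1)}$ and $X^{\kappa/2+o(1)}$.

For each $l$, discard the $\theta$ with $|\cos\theta|<X^{-\kappa}$ or $|B+A\sin\theta|<TX^{-2\kappa}$. These have measure $O(X^{-\kappa})$. On the remaining set $\Theta$ we have $|\xi_l|\le X^{2\kappa}$ and $|d\xi_l/d\theta|\ge X^{-4\kappa}$, and each value is taken at most twice. Hence, for real $|\lambda|\ge X^{-\kappa}$,
$$\lambda\xi_l\bmod1\ \text{ has density }O(X^{6\kappa})\text{ as }\theta\text{ ranges over }\Theta.\tag{6.7}$$

**Weights.** Fix a smooth $\psi\ge0$ supported in $[-1,1]$, with integral $1$. Put
$$V_l(t,u)=\frac1{Y\eta}\psi\Big(\frac tY\Big)\psi\Big(\frac{u+t\xi_l}\eta\Big),\qquad\text{so that}\qquad\hat V_l(\lambda',\lambda)=\hat\psi(Y(\lambda'-\lambda\xi_l))\,\hat\psi(\eta\lambda).$$
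For $d\le X^\kappa$, let $\mathcal E_{l,d}$ be the sum of $|\hat V_l|$ over the nonzero points of $d^{-1}\mathbb Z^2$. The terms with $\lambda=0$ are negligible, so (6.7) gives
$$\int_\Theta\mathcal E_{l,d}\,d\theta\ll\frac{d^2X^{6\kappa}}{Y\eta}\ll X^{-100\kappa}.$$
Call a cell *good* if (6.6) holds, $\theta\in\Theta$, and every $\mathcal E_{l,d}$ is at most $X^{-10\kappa}$. Given (6.6), this excludes a set of $\theta$ of measure $O(X^{-\kappa})$.

For a good cell, Poisson summation gives
$$\sum_{\mathbf z\in\mathbf z_0+d\mathbb Z^2}V_l(\mathbf z)=d^{-2}\big(1+O(X^{-10\kappa})\big)\qquad(\mathbf z_0\in\mathbb R^2,\ d\le X^\kappa).\tag{6.8}$$
Let $k_l=(t_l,u_l)\in\mathbb Z^2$ be independent random vectors with laws proportional to $V_l$. They are equidistributed, by (6.8). The law $\mu_l$ of $t_l$ satisfies
$$|\hat\mu_l(\beta)|\ll\sum_{\lambda',\lambda\in\mathbb Z}|\hat V_l(\lambda'+\beta,\lambda)|.$$
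Separate the terms with $\lambda=0$ and apply (6.7) to the rest. This gives (6.3), for fixed $x_0$ and with $\theta$ uniform over the good cells.

**Points in a good cell.** For real $(t,u)$ in the support of $V_l$, the vector $\mathbf z=EQ(t\mathbf a_l+u\mathbf b_l)$ satisfies
$$|\mathbf z|\le YX^{3\kappa},\qquad|\mathbf z\cdot\mathbf p|\le\eta X^{1+\kappa}.$$
Near the cell, translation by $\mathbf z$ therefore changes $|\mathbf y|^2$ by $O(\eta X^{1+\kappa}+ZYX^{4\kappa})$. So it changes each of the three coordinates by at most $X^{-20\kappa}$ times the length of that coordinate's range.

Thus the indicator of a slice lies between the convolutions of $V_1$ with the indicators of a slightly smaller and a slightly larger slice. Apply (6.8) with $d=1$. Every translate of the lattice $EQ(\mathbb Z\mathbf a_1+\mathbb Z\mathbf b_1)$ in the plane of the slice then has the expected number of points in it, up to a factor $1+O(X^{-10\kappa})$. The same holds for slightly enlarged or shrunken cells.

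Consequently, the points $\mathbf y\equiv\mathbf c\pmod{EQ}$ of a good cell have the following properties, each with relative error $O(X^{-10\kappa})$.

(a) Their number is $HZ^2/(2X(EQ)^3)$.

(b) The value $L_1(\mathbf y)$ is uniformly distributed on the part of a fixed progression $L_1(\mathbf c)+q_0\mathbb Z$ lying in $(x_0,x_0+Z]$. Here $Q\mid q_0\mid q$, by (6.5).

(c) The set is invariant under translation by $\mathbf z(\mathbf k)=EQ\sum_l(t_l\mathbf a_l+u_l\mathbf b_l)$, for every value of $\mathbf k$.

### 6.3. Completion of the proof

We induct on $|S|$. The case $S=\emptyset$ is Lemma 3.1, so relabel the forms to have $1\in S$. Put $f_1=\frac{\varphi(Q)}Q\Lambda'-1$. For $j\ge2$, put $f_j=\frac{\varphi(Q)}Q\Lambda'$ if $j\in S$, and $f_j=1$ otherwise. It suffices to show that $\prod_jf_j(L_j(\mathbf y))$ has mean $o(1)$ over the $\mathbf y\in\mathcal H$ with $\mathbf y\equiv\mathbf c\pmod{EQ}$.

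A sum over these points equals $XZ^{-2}\iint dx_0\,d\theta$ of the corresponding sums over cells. By (a), the good cells account for $2\pi XH(EQ)^{-3}(1+O(X^{-\kappa}))$ points. By Lemma 3.1, the other cells account for a proportion $O(X^{-\kappa})$, and they may be ignored.

By (c), the mean over a good cell is
$$\mathbb E_{\mathbf y}\,\mathbb E_{\mathbf k}\prod_jf_j\big(L_j(\mathbf y+\mathbf z(\mathbf k))\big)+o(1).$$
Fix $\mathbf y$. The $j$th factor does not depend on $k_j$. It is bounded by a constant times $(\nu+1)/2$ if $j\in S$, and it equals $1$ otherwise.

Modulo any $p\nmid Q$, the form $L_j(\mathbf z(\mathbf k^\omega))/Q$ involves exactly the blocks of variables $k_l^{\omega_l}$ with $l\ne j$, by the remark after (6.5). The $6\cdot2^5$ forms of this kind are therefore nonzero and pairwise non-proportional modulo $p$. So Lemma 3.4 supplies the hypothesis of Lemma 6.1.

By (6.5), $L_1(\mathbf z(\mathbf k))=q(t_2+\dots+t_6)$. Lemma 6.1 now bounds the inner mean by $O(c^*(L_1(\mathbf y),\theta)^{1/32})+o(1)$, where
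$$c^*(x,\theta)=\sup\Big|\mathbb Ef_1\big(x+q(t_2+\dots+t_6)\big)\prod_{l\ge2}B_l\Big|\ll1.$$
We may assume that the $B_l$ depend only on $t_2,\dots,t_6$. To see this, write each $u_l$ as a function of $t_l$ and an independent random variable, and then fix those variables and $k_1$.

By (b), averaging $c^*$ over $\mathbf y$ amounts, up to $o(1)$, to averaging over $x=b+qm$. Here $1\le m\le Y$, the integer $b$ runs over the progression in (b) within $(x_1,x_1+q]$, and $x_1$ is uniform on $(x_0,x_0+Z]$. None of these ranges depends on $\theta$.

If $x_1$ is not exceptional in Lemma 3.5, then Lemma 6.3 shows that the mean over $\theta$ and $m$ is $o(1)$. The exceptional $x_1$ have measure $o(X)$, so they contribute $o(1)$ on average over $x_0$. This proves Lemma 5.1. ∎

## 7. Proof of Theorem 1.2

Shiu's bound [Sh] gives
$$\sum_{h\le H}\tau(n^2+h)^i\ll H(\log x)^{2^i-1}\qquad(n\le x,\ i=1,2).\tag{7.1}$$
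Using (7.1), we discard the primes $p\le x(\log x)^{-10}$, insert the weight $\Lambda$, and split into dyadic ranges. It then suffices to prove the following, together with the bound $\sum_{h\le H}C_h\ll H(\log\log x)^2$. For $x(\log x)^{-11}\le X\le x$ and any interval $\mathcal J\subset(X,2X]$,
$$\sum_{h\le H}\Big|\sum_{n\in\mathcal J}\Lambda(n)\tau(n^2+h)-2C_h|\mathcal J|\log X\Big|\ll HX(\log X)^{2/3}.\tag{7.2}$$

### 7.1. Large divisors

For $d\sim M\le3X$, put $K=\max(1,\lfloor M/(2H)\rfloor)$ and
$$\Omega(n,d)=\frac HM\sum_{|k|<K}\Big(1-\frac{|k|}K\Big)e\Big(\frac{kn^2}d\Big)\ge0.$$
Then $\#\{h\le H:d\mid n^2+h\}\ll\Omega(n,d)$. For $n\sim X$, the second derivative test in $d$ gives
$$\sum_{d\sim M}\Omega(n,d)\ll H+XH^{-1/2}+X^{1/2}\ll H.\tag{7.3}$$

Put $D=X\exp(-\sqrt{\log X})$. By (7.3), we may replace $\tau(n^2+h)$ in (7.2) by $2\#\{d\le D:d\mid n^2+h\}$, at a cost of $O(HX\sqrt{\log X})$. Summing (7.3) over $n\sim X$ also gives
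$$\sum_{d\sim M}\ \sum_{a\bmod d}\Omega(a,d)\ll HM\qquad(M\le D).\tag{7.4}$$

### 7.2. Replacing $\Lambda$ by $\Lambda^\sharp$

Let $f=(\Lambda-\Lambda^\sharp)1_{\mathcal J}$ and $\mathcal E(a,d)=\sum_{n\equiv a\,(d)}f(n)$. We use the Siegel–Walfisz theorem in intervals of length at least $X^{7/12+\epsilon}$ (see [PPS]), together with the fundamental lemma. They show that $f$ has sum $O_A(y(\log X)^{-A})$ over any progression of modulus $(\log X)^{O(1)}$ contained in an interval of length $y\ge X^{2/3}$.

We claim that, for $M\le D$,
$$\sum_{d\sim M}\ \sum_{a\bmod d}\Omega(a,d)|\mathcal E(a,d)|^2\ll\frac{HX^2}{M(\log X)^8}.\tag{7.5}$$
By (7.4) and Cauchy's inequality, this allows us to replace $\Lambda$ by $\Lambda^\sharp$.

Suppose first that $M<4H$, so that $\Omega=H/M$. By orthogonality, the left side of (7.5) is
$$\ll\frac HM\sum_{r\le2M}\frac1r\sum_{\substack{b\bmod r\\(b,r)=1}}|\hat f(b/r)|^2.$$
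The estimate just stated handles $r\le(\log X)^{20}$, and the large sieve handles the rest.

Now suppose that $M\ge4H$, and put $J=\lfloor(\log X)^{10}\rfloor$. Van der Corput's inequality along each progression bounds the left side of (7.5) by
$$\ll\frac X{MJ}\sum_{|j|<J}|T_j|,\qquad T_j=\sum_{d\sim M}\sum_n\Omega(n,d)f(n)f(n+jd).$$
By (7.3), $T_0\ll HX(\log X)^2$. For $j\ne0$, summing over $d$ first shows that the frequency $k=0$ contributes $O(HX(\log X)^{-8})$ to $T_j$.

For $jk\ne0$, fix $r\bmod j$ and write $n=r+ju$ and $n'=n+jd=r+jv$. The phase is
$$\Phi(u,v)=\frac{k(r+ju)^2}{v-u},\qquad\text{with}\qquad|\Phi_{uv}|=\frac{2|k|nn'}{d^3}\asymp\lambda:=\frac{|k|X^2}{M^3}.$$
Here $1/M\le\lambda\le X^{-\epsilon}$. Split the range of $v$ into $O(\lambda X)$ blocks of length $c/\lambda$, with $c$ a small constant. For each block, $u$ takes $O(M)$ values.

If $v\ne v'$ lie in one block, then $\Phi_u(u,v)-\Phi_u(u,v')$ has size $\asymp\lambda|v-v'|$ and is at most $1/2$ in absolute value. It is rational in $u$, so it is monotone on $O(1)$ pieces. The Kusmin–Landau inequality gives
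$$\sum_ue\big(\Phi(u,v)-\Phi(u,v')\big)\ll\frac1{\lambda|v-v'|}.$$
By Cauchy's inequality in $u$, each block contributes $O(M\lambda^{-1/2}(\log X)^3)$.

Since $M\lambda^{1/2}\ll XH^{-1/2}$ and $HK/M\ll1$, the nonzero frequencies contribute to $T_j$
$$\ll X^2H^{-1/2}(\log X)^{13}\ll HX^{1-\epsilon}.$$
This proves (7.5).

### 7.3. The main term

Let $R=\exp((\log X)^{1/10})$, and let $a$ be a root of $a^2+h\equiv0\pmod d$ with $d\le D$.

If $(a,d)>1$, then every $n\equiv a\pmod d$ in the support of $\Lambda^\sharp$ shares with $h$ a prime factor that is at least $R$. There are $O(XH/R)$ such pairs $(n,h)$. They are negligible by (7.1) and Cauchy's inequality.

If $(a,d)=1$, the fundamental lemma gives
$$\sum_{n\in\mathcal J,\ n\equiv a\,(d)}\Lambda^\sharp(n)=\frac{|\mathcal J|}{\varphi(d)}+O\Big(\frac X{d(\log X)^{10}}\Big).$$
The errors are acceptable by (7.4). It remains to evaluate $\sum_{d\le D}\rho_h(d)/\varphi(d)$.

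Let $\chi_h=(\frac{-4h}\cdot)$, and write $d\rho_h(d)/\varphi(d)=(1*\chi_h*\gamma_h)(d)$. Comparing Euler factors gives
$$\sum_d\frac{|\gamma_h(d)|}{d^{3/4}}\ll A_h:=\prod_{p\mid h}(1+p^{-3/4}),\qquad C_h=L(1,\chi_h)\sum_d\frac{\gamma_h(d)}d.$$
Put
$$B_h=\int_1^\infty\Big|\sum_{m\le t}\chi_h(m)\Big|\frac{\log2t}{t^2}\,dt.$$
Partial summation gives $L(1,\chi_h)\ll B_h$ and
$$\sum_{d\le y}\frac{(1*\chi_h)(d)}d=L(1,\chi_h)\log y+O(B_h)\qquad(y\ge1).$$
Hence
$$\sum_{d\le D}\frac{\rho_h(d)}{\varphi(d)}=C_h\log D+O(A_hB_h),\qquad C_h\ll A_hB_h.$$

Jutila [Ju] proved that $\sum_{h\le H}|\sum_{m\le t}\chi_h(m)|^2\ll Ht(\log H)^8$. Use this for $t>(\log X)^{10}$, and the trivial bound for smaller $t$. Minkowski's inequality then gives $\sum_hB_h^2\ll H(\log\log X)^4$. Also $\sum_hA_h^2\ll H$.

Thus $\sum_hA_hB_h\ll H(\log\log X)^2$, which gives the required bound for $\sum_hC_h$. Since $\log D=\log X-\sqrt{\log X}$, it also gives (7.2). ∎

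## References

[CFZ] D. Conlon, J. Fox and Y. Zhao, The Green–Tao theorem: an exposition, *EMS Surv. Math. Sci.* 1 (2014).

[DK] P. Dodos and V. Kanellopoulos, Uniformity norms, their weaker versions, and applications, *Acta Arith.* 203 (2022).

[DSP] W. Duke and R. Schulze-Pillot, Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids, *Invent. Math.* 99 (1990).

[EMV] J. Ellenberg, P. Michel and A. Venkatesh, Linnik's ergodic method and the distribution of integer points on spheres, in *Automorphic Representations and L-functions*, 2013.

[Go] W. T. Gowers, Decompositions, approximate structure, transference, and the Hahn–Banach theorem, *Bull. London Math. Soc.* 42 (2010).

[GS] A. Granville and K. Soundararajan, The distribution of values of $L(1,\chi_d)$, *Geom. Funct. Anal.* 13 (2003).

[GSa] B. Green and M. Sawhney, Primes of the form $p^2+nq^2$, *Acta Math.*, to appear.

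[GT] B. Green and T. Tao, Linear equations in primes, *Ann. of Math.* 171 (2010).

[GTZ] B. Green, T. Tao and T. Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, *Ann. of Math.* 176 (2012).

[GMPP] L. Grimmelt, J. Merikoski, M. Pandey and A. Pascadi, Primes and the Möbius function over quadratic polynomials, arXiv:2610.41356.

[HLWW] G. Hu, G. Lü, Z. Wang and J. Wu, On the higher-order Titchmarsh divisor problem, arXiv:2611.12756.

[Ju] M. Jutila, On character sums and class numbers, *J. Number Theory* 5 (1973).

[KKL] N. Kravitz, B. Kuca and J. Leng, Quantitative concatenation for polynomial box norms, preprint, 2024.

[Ku] B. Kuca, Multidimensional polynomial patterns over finite fields: bounds, counting estimates and Gowers norm control, *Adv. Math.* (2024).

[KL] A. Kumchev and J. Y. Liu, Sums of primes and squares of primes in short intervals, *Monatsh. Math.* 157 (2009).

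[Li] J. Li, A binary quadratic Titchmarsh divisor problem, arXiv:1808.00837.

[Lin] Yu. V. Linnik, *The Dispersion Method in Binary Additive Problems*, Amer. Math. Soc., 1963.

[MRSTT] K. Matomäki, M. Radziwiłł, X. Shao, T. Tao and J. Teräväinen, Higher uniformity of arithmetic functions in short intervals II. Almost all intervals, arXiv:2411.05770.

[PPS] A. Perelli, J. Pintz and S. Salerno, Bombieri's theorem in short intervals II, *Invent. Math.* 79 (1985).

[Pl] V. A. Plaksin, An asymptotic formula for the number of solutions of a nonlinear equation with prime numbers, *Math. USSR Izv.* 18 (1982).

[Sh] P. Shiu, A Brun–Titchmarsh theorem for multiplicative functions, *J. Reine Angew. Math.* 313 (1980).

[TZ] T. Tao and T. Ziegler, Concatenation theorems for anti-Gowers-uniform functions and Host–Kra characteristic factors, *Discrete Anal.* (2016).

[Xi] P. Xi, A quadratic analogue of Titchmarsh divisor problem, *J. Number Theory* 184 (2018).
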